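\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vl}{\underline{v}}
\newcommand{\vu}{\overline{v}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title[The Topological Euler Alignment System]{Global Regularity and Fast Flocking for the Topological Euler Alignment System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
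We study the one-dimensional periodic Euler Alignment system with the short-range topological kernels of Shvydkoy and Tadmor. These have a singularity of order $\alpha\in(0,2)$, and they involve the mass between two agents through an exponent $\tau\ge0$. We prove that all smooth non-vacuous data give global smooth solutions if and only if $\tau\le\alpha$. This includes the range $0<\alpha<1$, which the existing large-data theory does not cover. We also prove that the density of these solutions is bounded below uniformly in time, and that they converge exponentially fast to a flock in every $C^n$ norm, however short the range of communication. The previous lower bound on the density was $c/(1+t)$, with uniform alignment at the rate $(\ln t)^{-1/2}$. The flocking result also applies to short-range singular metric kernels ($\tau=0$).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Topological Euler Alignment System}
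Fix $\alpha\in(0,2)$ and $\tau\ge0$. This paper concerns the equations
\begin{equation}\label{e:mainv}
u_t+uu'=\pv\int_\R\phi(x,y)\,(u(y)-u(x))\,\rho(y)\dd y,
\end{equation}
\begin{equation}\label{e:maind}
\rho_t+(\rho u)'=0
\end{equation}
for a velocity $u$ and a density $\rho>0$ on $\T=\R/2\pi\Z$. Functions on $\T$ are identified with periodic functions on $\R$, and $u'=\p_xu$. The communication kernel is
\begin{equation}\label{e:kernel}
\phi(x,y)=\frac{h(x-y)}{|x-y|^{1+\alpha-\tau}\,d_\rho(x,y)^{\tau}},
\qquad
d_\rho(x,y)=\left|\int_x^y\rho(z,t)\dd z\right|.
\end{equation}
Throughout, the cutoff $h$ is smooth, even, nonnegative and supported in $(-\pi,\pi)$, and $h(0)>0$. Its support may be arbitrarily small.

The system is a hydrodynamic version of the Cucker--Smale model \cite{CS}. When $\tau=0$ the kernel is called \emph{metric}; it is a truncation of the kernel of the fractional Laplacian. The \emph{topological} kernels, with $\tau>0$, were introduced by Shvydkoy and Tadmor \cite{STtopo}. They describe agents who measure distance partly by the number of other agents in between. The model was designed to address a basic question of the subject: whether purely local interactions can produce a flock.

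\subsection{Auxiliary Quantities and Notation}
The mass and the mean velocity,
\[
\cM=\int_\T\rho\dd x,\qquad \overline u=\frac1{\cM}\int_\T\rho u\dd x,
\]
are conserved. Put
\[
\cL_\phi g(x)=\pv\int_\R\phi(x,y)(g(y)-g(x))\dd y,
\qquad e=u'+\cL_\phi\rho,\qquad q=\frac e\rho .
\]
Then $e_t+(ue)'=0$, so $q$ is transported by the flow. This law was found for bounded metric kernels in \cite{CCTT}, and for \eqref{e:kernel} in \cite{STtopo}. We recover it in Section \ref{s:mass}.

We abbreviate
\[
\beta=1+\alpha-\tau,\qquad k(z)=h(z)z^{-\beta}\quad(z>0),
\]
and we fix $r_0\in(0,\pi)$ and $h_0>0$ such that $h\ge h_0$ on $[0,r_0]$. Observe that $\int_0^\infty k=\infty$ exactly when $\tau\le\alpha$. All constants may depend on $\alpha$, $\tau$, $h$ and $\cM$ without further mention.

\subsection{Regular Solutions and Flocking}

\begin{DEF}
A \emph{regular datum} is a pair $(u_0,\rho_0)$ of functions in $C^\infty(\T)$ with $\rho_0>0$. A \emph{regular solution} on $[0,T)$ is a pair $(u,\rho)$ of functions in $C^\infty(\T\times[0,T))$, with $\rho>0$, which satisfies \eqref{e:mainv}--\eqref{e:maind}. It is \emph{global} if $T=\infty$.
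\end{DEF}

\begin{DEF}
A global regular solution exhibits \emph{fast flocking} at the rate $\lambda>0$ if there is a positive $\rho_\infty\in C^\infty(\T)$ such that, for every $n\ge0$,
\[
\|u(\cdot,t)-\overline u\|_{C^n}+\|\rho(\cdot,t)-\rho_\infty(\cdot-t\overline u)\|_{C^n}\le C_n\exp(-\lambda t),\qquad t\ge0 .
\]
\end{DEF}

\subsection{Previous and Present Results}
For the full periodized kernel of the fractional Laplacian, global regularity was proved by Shvydkoy and Tadmor \cite{STI,STIII} and by Do, Kiselev, Ryzhik and Tan \cite{DKRT}. Fast flocking was proved in \cite{STII,STIII}. Leslie \cite{L} extended the theory to forced systems and to rough data. The flocking proofs in these papers use a positive lower bound for the kernel on the whole torus. Global regularity is also known for more general metric kernels, including truncated ones \cite{MTX}.

Two questions have remained for the kernels \eqref{e:kernel}. The first is global regularity when $\tau>0$. The large-data result of \cite{STtopo}, whose principal case is $\tau=1$, requires $1\le\alpha<2$. It rests on the H\"older estimate of \cite{SS} when $\alpha>1$ and on a De Giorgi argument when $\alpha=1$. Local well-posedness is established in \cite{RS}, and nearly aligned flocks are shown to be global in \cite{LRS}. Recently Leslie and Peszek \cite{LP} treated bounded topological kernels, as well as kernels that depend on $d_\rho$ alone. To our knowledge, the large-data problem for \eqref{e:kernel} with $0<\alpha<1$ has been open. In this range the transport term has higher order than the dissipation.

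The second question is the long-time behavior, and it arises for $\tau=0$ as well. With a short-range kernel, the maximum principle gives only $\rho\ge c/(1+t)$, which leaves open the possibility that the flock becomes disconnected as $t\to\infty$. For $\tau\ge1$, this bound is shown in \cite{STtopo} to imply $\|u-\overline u\|_{L^\infty}\le C(\ln t)^{-1/2}$. For short-range metric kernels on the circle, Dietert and Shvydkoy \cite{DS} obtain alignment at rates that are algebraic at best. Other results assume that the interaction is strong relative to the data \cite{MPT}, or estimate the distance of $\rho$ from a constant in terms of $e$ \cite{LS}. We are not aware of a previous proof of a uniform lower bound on $\rho$, or of fast flocking, for the kernels \eqref{e:kernel} and general data.

We answer both questions. Our starting point is the scheme of \cite{L}, which builds on \cite{STI,STII,STIII,KT}. There, $L^\infty$ control of $q$ and breakthrough arguments give bounds on $\rho$ and $\rho^{-1}$ that depend only on $L^\infty$ norms of the data. The density equation is then read as a linear fractional parabolic equation with a bounded source. This yields a small H\"older exponent, which makes the estimate of the next derivative subcritical.

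We carry out this scheme in mass coordinates. The drift then disappears, the topological factor becomes a fixed weight, and the system reduces to one scalar equation for the particle positions. First-order reductions of this kind are known; see \cite{HKPZ,CZ} for metric kernels and \cite{LP} for topological ones. The main new ingredient is Lemma \ref{l:modulus}. It replaces the pointwise breakthrough argument by a two-point one, and shows that the position obeys a logarithmic bound as a function of mass, uniformly in time. The technique is modeled on the modulus of continuity method of \cite{KNV}, which was applied to the density in \cite{DKRT}.

Our results are the following three theorems.

\begin{THEOREM}\label{t:reg}
Let $0<\alpha<2$ and $\tau\ge0$, and let $(u_0,\rho_0)$ be a regular datum. Assume either that $\tau\le\alpha$, or that
\begin{equation}\label{e:thresh}
\min_\T q_0>-2\cM^{-\tau}\int_0^\infty k(z)\dd z .
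\end{equation}
Then \eqref{e:mainv}--\eqref{e:maind} has a unique global regular solution with this datum, and its density is bounded on $\T\times[0,\infty)$.
\end{THEOREM}

\begin{THEOREM}\label{t:flock}
Let $0<\alpha<2$ and $\tau\ge0$. Let $(u,\rho)$ be a global regular solution with bounded density, for example any solution from Theorem \ref{t:reg}. Then $\inf_{\T\times[0,\infty)}\rho>0$, and the solution exhibits fast flocking. If $\tau\le\alpha$, the upper and lower bounds on $\rho$ and the rate $\lambda$ depend on the datum only through $\cM$ and the $L^\infty$ norms of $\rho_0$, $\rho_0^{-1}$ and $e_0$.
\end{THEOREM}

\begin{THEOREM}\label{t:blow}
Let $0<\alpha<2$ and $\tau>\alpha$. Let $(w,\rho_0)$ be any regular datum with $w$ nonconstant. There is a constant $C$ such that, for all sufficiently large $A$, the regular solution with datum $(Aw,\rho_0)$ has maximal time of existence $T^*\le C/A$, and
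\[
\limsup_{t\uparrow T^*}\|\rho(t)\|_{L^\infty}=\infty .
\]
\end{THEOREM}

\begin{REMARK}
Thus every regular datum gives a global solution if and only if $\tau\le\alpha$, and in that case every regular solution flocks exponentially fast. For $\tau=1$, the restriction $\alpha\ge1$ in \cite{STtopo} turns out to be necessary. Theorem \ref{t:reg} overlaps with the work cited above when $\tau=0$ or $\alpha\ge1$; we include these cases because the proof is the same. We do not claim that the constant in \eqref{e:thresh} is optimal when $\tau>\alpha$.
\end{REMARK}

Section \ref{s:mass} contains the reduction to a scalar equation. We bound the density from above and below in Section \ref{s:Linfty}, and we estimate its derivatives in Section \ref{s:higher}. Theorems \ref{t:reg} and \ref{t:flock} are proved in Section \ref{s:global}, and Theorem \ref{t:blow} in Section \ref{s:blow}. Apart from textbook material, the only result we quote is the linear H\"older estimate of Lemma \ref{l:DG}.

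\section{The System in Mass Coordinates}\label{s:mass}

\subsection{Two Nonlocal Operators}
We call a smooth map $X:\R\to\R$ \emph{admissible} if
\[
X(m+\cM)=X(m)+2\pi\qquad\text{and}\qquad v:=\p_mX>0 .
\]
Integrals and norms in the variable $m$ are taken over one period $\R/\cM\Z$. We write $\delta_sg(m)=g(m+s)-g(m)$.

Let $\Phi$ be a primitive of $k$ on $(0,\infty)$. It is nondecreasing, and
\begin{equation}\label{e:Phi}
|\Phi^{(j)}(z)|\le C_jz^{1-\beta-j},\qquad z>0,\ j\ge1 .
\end{equation}
For admissible $X$ and smooth $\cM$-periodic $g$, define
\begin{align}
\cN[X](m)&=\int_0^{\cM}\big[\Phi(\delta_sX(m))-\Phi(\delta_sX(m-s))\big]\frac{\dd s}{s^\tau},\label{e:N}\\
L_Xg(m)&=\int_0^{\cM}\big[k(\delta_sX(m))\,\delta_sg(m)-k(\delta_sX(m-s))\,\delta_sg(m-s)\big]\frac{\dd s}{s^\tau}.\label{e:L}
\end{align}
Since $k(\delta_sX)=0$ for $s\ge\cM$, the second formula can also be written as
\begin{equation}\label{e:K}
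L_Xg(m)=\pv\int_\R K(m,\tilde m)(g(\tilde m)-g(m))\dd\tilde m,
\qquad K(m,\tilde m)=\frac{k(|X(\tilde m)-X(m)|)}{|\tilde m-m|^\tau}.
\end{equation}

\begin{LEMMA}\label{l:calc}
The integrals \eqref{e:N} and \eqref{e:L} converge absolutely. The function $\cN[X]$ is smooth and periodic, and its $C^n$ norm is bounded in terms of $\min v$ and $\|v\|_{C^{n+1}}$. We have $\p_m\cN[X]=L_Xv$. If $X$ depends smoothly on a parameter $t$, then so does $\cN[X]$, and $\p_t\cN[X]=L_XX_t$. Finally, for $n\ge0$,
\begin{align}
\int g\,\p_m^n\cN[X]\dd m&=-\int_0^{\cM}\left(\int\p_m^n[\Phi(\delta_sX)]\,\delta_sg\dd m\right)\frac{\dd s}{s^\tau},\label{e:weakN}\\
\int g\,L_Xg\dd m&=-\int_0^{\cM}\!\!\int k(\delta_sX)|\delta_sg|^2\dd m\,\frac{\dd s}{s^\tau}.\label{e:weakL}
\end{align}
\end{LEMMA}

\begin{proof}
The quantity $\delta_sX$ is comparable to $s$, and each of its derivatives in $(m,t)$ is $O(s)$. By \eqref{e:Phi} and the chain rule, each derivative of $\Phi(\delta_sX)$ of order at least one is $O(s^{1-\beta})$. The bracket in \eqref{e:N} is the integral of $\p_m[\Phi(\delta_sX)]$ over $[m-s,m]$. Hence it is $O(s^{2-\beta})$, together with all of its derivatives. Since $s^{2-\beta-\tau}=s^{1-\alpha}$ is integrable, we may differentiate under the integral sign. The bracket in \eqref{e:L} is estimated in the same way. The last two identities follow from Fubini's theorem and a shift in $m$.
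\end{proof}

\subsection{Reduction to a Scalar Equation}
Given a regular datum, let $X_0$ be the inverse of $x\mapsto\int_0^x\rho_0$. It is admissible, with $v_0=1/(\rho_0\circ X_0)$. Set
\[
\psi=u_0\circ X_0-\cN[X_0],\qquad Q=\p_m\psi .
\]

\begin{PROP}\label{p:reduce}
The relations
\begin{equation}\label{e:corr}
u(X(m,t),t)=X_t(m,t),\qquad \rho(X(m,t),t)=\frac1{v(m,t)}
\end{equation}
give a one-to-one correspondence between regular solutions with datum $(u_0,\rho_0)$ and smooth admissible solutions of
\begin{equation}\label{e:X}
X_t=\psi+\cN[X],\qquad X(\cdot,0)=X_0 .
\end{equation}
Moreover $Q=q_0\circ X_0$, and the functions $v=\p_mX$ and $U=X_t$ satisfy
\begin{equation}\label{e:vU}
v_t=Q+L_Xv,\qquad U_t=L_XU .
\end{equation}
\end{PROP}

\begin{proof}
Let $(u,\rho)$ be a regular solution, and let $X(m,\cdot)$ be the trajectory of $u$ that starts at $X_0(m)$. Equation \eqref{e:maind} says that $\rho(X,t)\,\p_mX$ is constant in time, so it equals $1$. Therefore $X$ is admissible and $d_\rho(X(m),X(\tilde m))=|m-\tilde m|$.

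Substitute $y=X(\tilde m)$ in \eqref{e:mainv}. By \eqref{e:K}, the result is $U_t=L_XU$. The two principal values agree: the endpoints $X(m\pm\epsilon)$ differ from $X(m)\pm\epsilon v(m)$ by $O(\epsilon^2)$, and the integrand is $O(\epsilon^{-\alpha})$ near them. Lemma \ref{l:calc} now gives $\p_t(X_t-\cN[X])=0$, which is \eqref{e:X}. Conversely, suppose $X$ solves \eqref{e:X}. Then $X_t(\cdot,0)=u_0\circ X_0$, and reversing these steps shows that \eqref{e:corr} defines a regular solution.

Differentiating \eqref{e:X} in $m$ gives the equation for $v$. The same substitution as before gives $L_Xv=-(\cL_\phi\rho/\rho)\circ X$, while $v_t=(u'/\rho)\circ X$. Thus $Q=q\circ X$ at all times.
\end{proof}

\subsection{Uniqueness}\label{ss:unique}
For admissible $X$ and $Y$, the difference $X-Y$ is periodic. By \eqref{e:weakN},
\begin{equation}\label{e:mono}
\int(\cN[X]-\cN[Y])(X-Y)\dd m
=-\int_0^{\cM}\!\!\int\big(\Phi(\delta_sX)-\Phi(\delta_sY)\big)(\delta_sX-\delta_sY)\dd m\,\frac{\dd s}{s^\tau}\le0 .
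\end{equation}
So $\|X-Y\|_{L^2}$ is nonincreasing for any two solutions of \eqref{e:X}. Regular solutions are therefore unique.

\section{$L^\infty$ Bounds on Regular Solutions}\label{s:Linfty}

In this section $X$ is a smooth admissible solution of \eqref{e:X} on $[0,T)$, where $T\le\infty$. None of the constants depends on $T$. We put $Q_+=\max Q=\max q_0$. This number is nonnegative because $Q$ has mean zero.

At a point $m$ where $v(\cdot,t)$ has an extremum, $v(m\pm s)-v(m)=O(s^2)$, and we can split \eqref{e:L} into two convergent integrals:
\begin{equation}\label{e:extremum}
L_Xv(m)=\sum_\pm\int_0^{\cM}k(z_\pm(s))\big(v(m\pm s)-v(m)\big)\frac{\dd s}{s^\tau},
\qquad z_\pm(s)=|X(m\pm s)-X(m)| .
\end{equation}
This is nonpositive at a global maximum. Hence \eqref{e:vU} gives
\begin{equation}\label{e:linear}
v(m,t)\le\max v_0+tQ_+ ,
\end{equation}
which is the known bound $\rho\ge c/(1+t)$.

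\subsection{Upper Bound on the Density}
The next argument is the one in \cite{L,STIII,STtopo}, written in the variable $v$. Recall that \eqref{e:thresh} holds automatically when $\tau\le\alpha$, since its right side is then $-\infty$.

\begin{PROP}\label{p:upper}
If \eqref{e:thresh} holds, then $v\ge\vl$ on $[0,T)$, for a constant $\vl>0$ that depends only on $\min v_0$ and $\min q_0$.
\end{PROP}

\begin{proof}
Let $k_H=\min\{k,H\}$. By monotone convergence, we can choose $H$ so large that
\[
\eta:=\min q_0+2\cM^{-\tau}\int_0^\infty k_H(z)\dd z>0 .
\]
Let $m$ be a global minimum point of $v(\cdot,t)$. The integrands in \eqref{e:extremum} are then nonnegative, so we may replace $k$ by $k_H$ and $s^{-\tau}$ by $\cM^{-\tau}$. Since $\p_sz_\pm=v(m\pm s)$ and $z_\pm(\cM)=2\pi$, we get
\[
L_Xv(m)\ge2\cM^{-\tau}\left(\int_0^\infty k_H(z)\dd z-H\cM\,v(m)\right).
\]
Thus $v_t\ge\eta-2H\cM^{1-\tau}v$ at every minimum point. The claim follows with
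$\vl=\min\{\min v_0,\ \eta\cM^{\tau-1}/(2H)\}$.
\end{proof}

\subsection{A Logarithmic Bound on the Positions}
A pointwise argument cannot improve \eqref{e:linear} by itself. If $\rho$ is nearly constant within communication range of its minimum, then $L_Xv$ nearly vanishes there. We must first exclude long intervals that carry very little mass, and we do this by considering intervals of all lengths at once.

Define
\[
c_1=2h_0\int_0^{1/2}\int_{\ln(1+y)}^{-\ln(1-y)}\zeta^{-\beta}\dd\zeta\,\frac{\dd y}{y^\tau}.
\]
The integrand in $y$ is comparable to $y^{1-\alpha}$, so $0<c_1<\infty$. Choose $\kappa$ such that
\begin{equation}\label{e:kappa}
0<\kappa\le\min\{r_0/2,\ \cM\},\qquad c_1\kappa^{-\alpha}>Q_+ ,
\end{equation}
and set
\[
\xi_0=\frac{\kappa}{2\max\{1,\max v_0\}},\qquad
\mu=\xi_0\exp(-2\pi/\kappa),\qquad
\omega(\xi)=\kappa\ln\left(2+\frac\xi\mu\right).
\]
Then $\xi_0\le\kappa/2$, $\mu\le\kappa/4$, and $\omega(\xi_0)>2\pi$.

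\begin{LEMMA}\label{l:modulus}
For every $\tau\ge0$, and without assuming \eqref{e:thresh}, we have
\begin{equation}\label{e:modulus}
X(m+\xi,t)-X(m,t)<\omega(\xi),\qquad m\in\R,\quad \xi\in[-\mu,\cM],\quad t\in[0,T).
\end{equation}
\end{LEMMA}

\begin{proof}
\textit{Step 1: The breakthrough point.}
For $-\mu\le\xi<0$ the left side of \eqref{e:modulus} is negative and the right side is nonnegative. For $\xi=0$ the inequality is clear. For $\xi_0\le\xi\le\cM$ the left side is at most $2\pi<\omega(\xi)$. So only the values $\xi\in(0,\xi_0)$ are in question. For these values the inequality holds at $t=0$, because $\xi\max v_0\le\kappa/2<\kappa\ln2$.

Suppose that \eqref{e:modulus} fails. By periodicity and compactness, there is a first time $t_0>0$ at which equality occurs, say at the points $m_1$ and $m_2=m_1+\xi$, with $0<\xi<\xi_0$. At that time the non-strict form of \eqref{e:modulus} holds everywhere, and
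\begin{equation}\label{e:touch}
X(m_2)-X(m_1)=\omega(\xi),\qquad X_t(m_2)-X_t(m_1)\ge0 .
\end{equation}
We work at time $t_0$ from now on. By \eqref{e:X},
\begin{equation}\label{e:diff}
X_t(m_2)-X_t(m_1)\le Q_+\xi+\int_0^{\cM}B(s)\frac{\dd s}{s^\tau},
\end{equation}
where
\[
B(s)=\big[\Phi(\delta_sX(m_2))-\Phi(\delta_sX(m_1))\big]+\big[\Phi(\delta_sX(m_1-s))-\Phi(\delta_sX(m_2-s))\big].
\]

\textit{Step 2: The sign of $B$.}
The function $\delta_\xi X$ attains its maximum at $m_1$. Therefore
\begin{align*}
\delta_sX(m_2)-\delta_sX(m_1)&=\delta_\xi X(m_1+s)-\delta_\xi X(m_1)\le0,\\
\delta_sX(m_1-s)-\delta_sX(m_2-s)&=\delta_\xi X(m_1-s)-\delta_\xi X(m_1)\le0 .
\end{align*}
Since $\Phi$ is nondecreasing, $B(s)\le0$ for every $s$.

\textit{Step 3: The gain from small $s$.}
Put $\sigma=\xi+2\mu$, so that $\xi<\sigma\le\kappa$. Let $0<s\le\sigma/2$. Then $\xi\pm s\in[-\mu,\cM]$, and we may define
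\[
a(s)=\omega(\xi+s)-\omega(\xi)=\kappa\ln\left(1+\frac s\sigma\right),\qquad
b(s)=\omega(\xi)-\omega(\xi-s)=-\kappa\ln\left(1-\frac s\sigma\right).
\]
These numbers satisfy $0<a(s)<b(s)\le\kappa\ln2\le r_0$. Apply the non-strict form of \eqref{e:modulus} to the pairs $(m_1,m_2+s)$ and $(m_1-s,m_2)$, and subtract the equality in \eqref{e:touch}. This gives
\[
\delta_sX(m_2)\le a(s),\qquad \delta_sX(m_1-s)\le a(s).
\]
The pairs $(m_1+s,m_2)$ and $(m_1,m_2-s)$ give, in the same way,
\[
\delta_sX(m_1)\ge b(s),\qquad \delta_sX(m_2-s)\ge b(s).
\]
Consequently
\[
B(s)\le-2\big[\Phi(b(s))-\Phi(a(s))\big]\le-2h_0\int_{a(s)}^{b(s)}z^{-\beta}\dd z .
\]
We discard the range $s>\sigma/2$ by Step 2, and substitute $s=\sigma y$, $z=\kappa\zeta$. Since $1-\beta=\tau-\alpha$,
\[
\int_0^{\cM}B(s)\frac{\dd s}{s^\tau}\le-c_1\kappa^{1-\beta}\sigma^{1-\tau}
=-c_1\kappa^{-\alpha}\left(\frac\kappa\sigma\right)^{\tau}\sigma\le-c_1\kappa^{-\alpha}\xi .
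\]
By \eqref{e:kappa}, the right side of \eqref{e:diff} is negative. This contradicts \eqref{e:touch}.
\end{proof}

\begin{REMARK}
In Eulerian terms, the lemma says that every interval of length $\ell\le2\pi$ carries mass greater than $\mu(\exp(\ell/\kappa)-2)$ at all times. The agents $m_1$ and $m_2$ in the proof need not communicate with each other. The gain in Step 3 comes from the interaction of each of them with its own neighbors.
\end{REMARK}

\subsection{Lower Bound on the Density}

\begin{PROP}\label{p:lower}
Suppose that $v\ge\vl>0$ on $[0,T)$. Then $v\le\vu$ on $[0,T)$, for a constant $\vu$ that depends only on $\vl$, $\max v_0$ and $Q_+$.
\end{PROP}

\begin{proof}
For $0<s\le\mu$, Lemma \ref{l:modulus} gives $\vl s\le\delta_sX\le\kappa\ln3\le r_0$. It follows that $k(\delta_sX)s^{-\tau}\ge c_2$ for these $s$, where $c_2=h_0r_0^{-\beta}\mu^{-\tau}$ if $\beta\ge0$, and $c_2=h_0\vl^{-\beta}\mu^{-1-\alpha}$ if $\beta<0$.

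At a global maximum point $m$ of $v(\cdot,t)$, the integrands in \eqref{e:extremum} are nonpositive. Keeping only a part of one integral, we find
\[
v_t(m)\le Q_++c_2\int_0^\mu\big(v(m+s)-v(m)\big)\dd s\le Q_++c_2\big(r_0-\mu v(m)\big).
\]
The claim follows with $\vu=\max\{\max v_0,\ (r_0+Q_+/c_2)/\mu\}$.
\end{proof}

\section{Bounds in H\"older and Sobolev Spaces}\label{s:higher}

In this section we assume that
\begin{equation}\label{e:twosided}
0<\vl\le v\le\vu ,
\end{equation}
and constants may depend on $\vl$ and $\vu$. Put $r_1=r_0/\vu$. The mean of $v$ is $2\pi/\cM$, so $r_1<\cM$. The kernel $K$ in \eqref{e:K} is symmetric, and because $\beta+\tau=1+\alpha$ it satisfies
\begin{equation}\label{e:Kbds}
\frac{c\,\mathbf 1_{\{|m-\tilde m|\le r_1\}}}{|m-\tilde m|^{1+\alpha}}\le K(m,\tilde m)\le\frac{C}{|m-\tilde m|^{1+\alpha}} .
\end{equation}
By Parseval's identity, every smooth periodic $g$ therefore obeys
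\begin{equation}\label{e:coercive}
\int_0^{\cM}\!\!\int k(\delta_sX)|\delta_sg|^2\dd m\,\frac{\dd s}{s^\tau}
\ge c\int_0^{r_1}\|\delta_sg\|_{L^2}^2\frac{\dd s}{s^{1+\alpha}}
\ge c\|g\|_{\dot H^{\alpha/2}}^2 .
\end{equation}

\subsection{The H\"older Bound}
We use the De Giorgi--Nash--Moser estimate for symmetric nonlocal operators. See Caffarelli, Chan and Vasseur \cite{CCV}, and \cite{FK,KW} for the local form. The version below is the local estimate, rescaled to cylinders of radius $(t-t_0)^{1/\alpha}$.

\begin{LEMMA}\label{l:DG}
Let $0<\alpha<2$ and $\Lambda\ge1$. Let $\widetilde K(t,x,y)$ be measurable and symmetric in $x,y\in\R$, with
\[
\Lambda^{-1}|x-y|^{-1-\alpha}\le\widetilde K(t,x,y)\le\Lambda|x-y|^{-1-\alpha}.
\]
There are $\gamma\in(0,\min\{1,\alpha\})$ and $C$, depending only on $\alpha$ and $\Lambda$, such that every bounded weak solution of
\[
g_t(x,t)=\pv\int_\R\widetilde K(t,x,y)(g(y,t)-g(x,t))\dd y\qquad\text{on }\R\times(t_0,T)
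\]
satisfies $[g(t)]_{C^\gamma(\R)}\le C(t-t_0)^{-\gamma/\alpha}\|g\|_{L^\infty}$ for $t_0<t<T$.
\end{LEMMA}

\begin{PROP}\label{p:holder}
Let $X$ be a smooth solution of \eqref{e:X} that satisfies \eqref{e:twosided} on $[0,T)$, and let $0<t_1<T$. There are $\gamma>0$ and $C$, depending only on $\vl$, $\vu$, $\|Q\|_{L^\infty}$ and $t_1$, such that $[v(t)]_{C^\gamma}\le C$ for $t\in[t_1,T)$.
\end{PROP}

\begin{proof}
By \eqref{e:Kbds}, the kernel $\widetilde K=K+|m-\tilde m|^{-1-\alpha}\mathbf 1_{\{|m-\tilde m|>r_1\}}$ satisfies the hypotheses of Lemma \ref{l:DG}. Let $\widetilde L$ be the corresponding operator. Then
\[
v_t=\widetilde Lv+F,\qquad F=Q-\int_{|s|>r_1}\frac{\delta_sv}{|s|^{1+\alpha}}\dd s,\qquad \|F\|_{L^\infty}\le C .
\]
The kernel $\widetilde K$ is unchanged when both variables are shifted by $\cM$. It thus defines a time-dependent Dirichlet form on $H^{\alpha/2}(\R/\cM\Z)$. The associated solution operators $S(t,t')$ are contractions in $L^\infty$, and their orbits are weak solutions on $\R$ when extended periodically. Apply Lemma \ref{l:DG} to each term of Duhamel's formula
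\[
v(t)=S(t,t-t_1)v(t-t_1)+\int_{t-t_1}^tS(t,t')F(t')\dd t' .
\]
Since $\gamma<\alpha$, we obtain $[v(t)]_{C^\gamma}\le Ct_1^{-\gamma/\alpha}\vu+Ct_1^{1-\gamma/\alpha}\|F\|_{L^\infty}$.
\end{proof}

\subsection{Bounds on Derivatives}
Any positive H\"older exponent allows the dissipation to absorb the nonlinear terms. We state this as an inequality for a fixed map $X$, so that it also applies to the approximations used in the next section.

\begin{PROP}\label{p:sobolev}
Let $X$ be admissible, and suppose that \eqref{e:twosided} holds and that $[v]_{C^\gamma}\le B_0$ for some $\gamma\in(0,1)$. For every integer $n\ge1$,
\begin{equation}\label{e:sobolev}
\int\p_m^nv\;\p_m^{n+1}\cN[X]\dd m\le C-c\|v\|_{H^{n+\alpha/2}}^2 ,
\end{equation}
where $c,C>0$ depend only on $n$, $\vl$, $\vu$, $\gamma$ and $B_0$.
\end{PROP}

\begin{proof}
Decreasing $\gamma$, we may assume that $\gamma<\min\{1/2,\ 1-\alpha/2\}$. Put $N=n+\alpha/2$ and $D=\|v\|_{H^N}$. We use \eqref{e:weakN} with $g=\p_m^nv$. By the chain rule, $\p_m^{n+1}[\Phi(\delta_sX)]$ equals $k(\delta_sX)\,\delta_s\p_m^nv$ plus a linear combination of the terms
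\begin{equation}\label{e:terms}
\Phi^{(j)}(\delta_sX)\prod_{i=1}^j\delta_s\p_m^{n_i}v,
\qquad 2\le j\le n+1,\quad n_i\ge0,\quad \sum_{i=1}^jn_i=n+1-j .
\end{equation}
The mean of $v$ is fixed. So by \eqref{e:coercive}, the leading term contributes at most $C-cD^2$ to the left side of \eqref{e:sobolev}.

Fix one of the terms \eqref{e:terms}, and set
\[
\nu=1-\frac1j\left(1-\frac\alpha2-\frac\gamma4\right)\in\left(\frac12,1\right),
\qquad
\theta_i=\frac{n_i+\nu-3\gamma/4}{N-\gamma}>0 .
\]
Because $j\ge2$,
\[
\theta:=\sum_{i=1}^j\theta_i=\frac{N+\gamma/4-3j\gamma/4}{N-\gamma}\le\frac{N-5\gamma/4}{N-\gamma}<1 .
\]
Let $\Delta_lv$, $l\ge-1$, be the Littlewood--Paley components of $v$. They satisfy $\|\Delta_lv\|_{L^2}\le CD2^{-lN}$ and $\|\Delta_lv\|_{L^\infty}\le C2^{-l\gamma}$. Since $\theta_iN+(1-\theta_i)\gamma=n_i+\nu+\gamma/4$, interpolation gives
\[
\|\Delta_lv\|_{L^{2/\theta_i}}\le CD^{\theta_i}2^{-l(n_i+\nu+\gamma/4)} .
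\]
By Bernstein's inequality, $\|\delta_s\p_m^{n_i}\Delta_lv\|_{L^p}\le C(2^ls)^\nu2^{ln_i}\|\Delta_lv\|_{L^p}$. Summing over $l$, we get
\[
\|\delta_s\p_m^{n_i}v\|_{L^{2/\theta_i}}\le CD^{\theta_i}s^\nu .
\]
By H\"older's inequality, the product in \eqref{e:terms} has norm at most $CD^\theta s^{j\nu}$ in $L^{2/\theta}$, and hence in $L^2$. We also have $\|\delta_s\p_m^nv\|_{L^2}\le CDs^{\alpha/2}$. Finally, \eqref{e:Phi} and \eqref{e:twosided} give $|\Phi^{(j)}(\delta_sX)|s^{-\tau}\le Cs^{-\alpha-j}$. The contribution of \eqref{e:terms} is therefore at most
\[
CD^{1+\theta}\int_0^{\cM}s^{-\alpha-j+j\nu+\alpha/2}\dd s
=CD^{1+\theta}\int_0^{\cM}s^{-1+\gamma/4}\dd s\le CD^{1+\theta}.
\]
Since $\theta<1$, Young's inequality completes the proof.
\end{proof}

If $X$ solves \eqref{e:X}, then $v_t=Q+\p_m\cN[X]$. So as long as the hypotheses of Proposition \ref{p:sobolev} hold, we have
\begin{equation}\label{e:ode}
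\frac{\mathrm d}{\mathrm dt}\|\p_m^nv\|_{L^2}^2+c\|\p_m^nv\|_{L^2}^2\le C\big(1+\|\p_m^nQ\|_{L^2}^2\big).
\end{equation}
This bounds $\|v\|_{H^n}$ independently of the length of the time interval.

\section{Global Solutions and Flocking}\label{s:global}

\subsection{Local Existence and Continuation}

\begin{PROP}\label{p:local}
Let $\psi$ be smooth and periodic, and let $X_0$ be admissible. Then \eqref{e:X} has a unique smooth admissible solution on a maximal interval $[0,T^*)$, $T^*>0$, with the following properties.
\begin{enumerate}
\item If \eqref{e:twosided} holds on $[0,T^*)$, then $\sup_{t<T^*}\|v(t)\|_{H^n}<\infty$ for every $n$.
\item If $T^*<\infty$, then $\liminf_{t\uparrow T^*}\min_mv(m,t)=0$.
\end{enumerate}
\end{PROP}

\begin{proof}
Uniqueness was shown in Section \ref{ss:unique}. For existence, let $P_J$ be the projection onto $\cM$-periodic trigonometric polynomials of degree at most $J$. We seek $X^J$, with $X^J-2\pi m/\cM$ in the range of $P_J$, such that
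\[
X^J_t=P_J\big(\psi+\cN[X^J]\big),\qquad
X^J(\cdot,0)=\frac{2\pi m}{\cM}+P_J\left(X_0-\frac{2\pi m}{\cM}\right).
\]
By Lemma \ref{l:calc}, this is an ordinary differential equation with a smooth right side on the open set where $v^J=\p_mX^J>0$.

Let $a_0=\min v_0$. For large $J$ we have $\|v^J(0)-v_0\|_{C^1}\le a_0/4$. Let $[0,T_J)$ be the largest interval on which the solution exists and $\|v^J-v_0\|_{C^1}<a_0/2$. On this interval, Proposition \ref{p:sobolev} applies with constants independent of $J$. The projection $P_J$ is self-adjoint, commutes with $\p_m$, and fixes $\p_m^nv^J$. Hence \eqref{e:ode} holds for $v^J$, and $v^J$ is bounded in every $H^n$ on $[0,T_J)$, uniformly in $J$. By Lemma \ref{l:calc}, so is $X^J_t$. In particular $v^J_t$ is uniformly bounded in $C^1$, which implies $T_J\ge T_0$ for some $T_0>0$ independent of $J$.

By the Arzel\`a--Ascoli theorem, a subsequence of $X^J$ converges in $C([0,T_0/2];C^n)$ for every $n$. The limit is admissible, and it solves \eqref{e:X} by dominated convergence in \eqref{e:N}. The equation then shows that it is smooth in time.

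To prove (1), fix $t_1\in(0,T^*)$. The solution is smooth on $[0,t_1]$. On $[t_1,T^*)$ we apply Proposition \ref{p:holder} and then \eqref{e:ode}.

To prove (2), suppose that $T^*<\infty$ and that $v$ is bounded away from zero. By \eqref{e:linear}, the bounds \eqref{e:twosided} hold on $[0,T^*)$. By (1) and Lemma \ref{l:calc}, $X_t$ is bounded in every $C^n$. So $X(t)$ converges in every $C^n$ to an admissible map as $t\uparrow T^*$. Restarting from this map, with the same $\psi$, extends the solution. This contradicts maximality.
\end{proof}

\subsection{Global Existence}

\begin{proof}[Proof of Theorem \ref{t:reg}]
By Proposition \ref{p:upper}, the maximal solution of \eqref{e:X} satisfies $v\ge\vl>0$. Hence $T^*=\infty$ by Proposition \ref{p:local}. Proposition \ref{p:reduce} turns it into the unique global regular solution, and $\rho\le1/\vl$.
\end{proof}

\subsection{Fast Flocking}

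\begin{proof}[Proof of Theorem \ref{t:flock}]
Since the density is bounded, $v\ge\vl>0$ for all time. Proposition \ref{p:lower} gives $v\le\vu$, that is, $\rho\ge1/\vu$. By Proposition \ref{p:local} and Lemma \ref{l:calc}, both $v$ and $U=\psi+\cN[X]$ are bounded in every $H^n$, uniformly in time.

By \eqref{e:weakN}, $\cN[X]$ has mean zero. So the mean of $U$ is constant, and it equals $\overline u$. Combining \eqref{e:vU}, \eqref{e:weakL} and \eqref{e:coercive}, we obtain
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|U-\overline u\|_{L^2}^2\le-c\|U\|_{\dot H^{\alpha/2}}^2\le-2\lambda\|U-\overline u\|_{L^2}^2 ,
\]
where $\lambda>0$ depends only on $\vl$ and $\vu$. By interpolation,
\begin{equation}\label{e:decay}
\|U-\overline u\|_{H^n}\le C\|U-\overline u\|_{L^2}^{1/2}\|U-\overline u\|_{H^{2n}}^{1/2}\le C_n\exp(-\lambda t).
\end{equation}

Let $Y=X-t\overline u$. Since $Y_t=U-\overline u$, the maps $Y(\cdot,t)$ converge at the rate $\exp(-\lambda t)$ in every $C^n$. Their limit $X_\infty$ is admissible, with $\vl\le\p_mX_\infty\le\vu$. Because $\p_mY\ge\vl$, the inverse maps $Y^{-1}$ converge to $X_\infty^{-1}$ in the same sense. Now
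\[
\rho(x+t\overline u,t)=\p_xY^{-1}(x,t),\qquad u(x+t\overline u,t)=U(Y^{-1}(x,t),t).
\]
Together with \eqref{e:decay}, this proves fast flocking, with $\rho_\infty=\p_xX_\infty^{-1}$.

When $\tau\le\alpha$, we may take $\vl$ from Proposition \ref{p:upper}. Then $\vl$, $\vu$ and $\lambda$ are controlled by $\min v_0$, $\max v_0$ and $\|q_0\|_{L^\infty}$. This gives the last assertion of the theorem.
\end{proof}

\begin{REMARK}
The limiting profile is determined, up to translation, by $\cM$ and the function $Q$. Indeed, $\cN[X_\infty]=\overline u-\psi$, and the right side is the mean-zero primitive of $-Q$. If two admissible maps have the same image under $\cN$, then the integrand in \eqref{e:mono} vanishes identically. Since $\Phi$ is strictly increasing on $(0,r_0]$, the two maps have the same increments for small $s$. They therefore differ by a constant.
\end{REMARK}

\section{Blowup for $\tau>\alpha$}\label{s:blow}

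When $\tau>\alpha$, the kernel $k$ is integrable. As a result, $\cN[X]$ stays bounded as a distribution however strongly the flock is compressed, and it cannot stop a sufficiently fast compression.

\begin{proof}[Proof of Theorem \ref{t:blow}]
Since $\beta<1$, we may take $\Phi(z)=\int_0^zk$, so that $0\le\Phi(z)\le Cz^{1-\beta}$. Let $W=w\circ X_0$ and $A\ge1$. For the datum $(Aw,\rho_0)$ we have
\[
\psi=AW-\cN[X_0],\qquad Q_+\le CA .
\]
Here and below, constants are independent of $A$. The function $W$ is periodic and nonconstant, so there is a smooth periodic $\chi\ge0$ with $\int\chi\,\p_mW\dd m=-1$. Put
\[
t_A=\frac1A\left(1+\int\chi v_0\dd m\right),
\]
and suppose that $T^*>t_A$.

By \eqref{e:linear}, $v\le\max v_0+t_AQ_+\le C$ on $[0,t_A]$. Hence $0\le\Phi(\delta_sX)\le Cs^{1-\beta}$ there, and \eqref{e:weakN} yields
\[
\left|\int\cN[X]\,\p_m\chi\dd m\right|\le C\int_0^{\cM}s^{1-\beta}\,s\,\frac{\dd s}{s^\tau}
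=C\int_0^{\cM}s^{1-\alpha}\dd s=:C_* .
\]
This estimate uses no positive lower bound on $v$. It follows from \eqref{e:X} that
\[
\frac{\mathrm d}{\mathrm dt}\int\chi v\dd m=-A+\int\big(\cN[X_0]-\cN[X]\big)\p_m\chi\dd m\le-A+2C_* .
\]
Integrating over $[0,t_A]$, we get
\[
0\le\int\chi\,v(t_A)\dd m\le-1+2C_*t_A ,
\]
which is false for large $A$. So $T^*\le t_A$ for all large $A$. By Proposition \ref{p:local}, $\liminf_{t\uparrow T^*}\min v=0$. Since $\rho\circ X=1/v$, the density is unbounded as $t\uparrow T^*$.
\end{proof}

\end{document}
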